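\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sb}{\mathbb S}
\newcommand{\G}{\mathcal G}
\newcommand{\Qlbar}{\overline{\Q}_\ell}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\cyc}[1]{\mathrm C_{#1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\USp}{USp}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\MT}{MT}
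\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\maj}{maj}

\begin{document}

\title{The number of Sato--Tate groups in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $6^{g^2/4+o(g^2)}$ conjugacy classes of closed subgroups of $\USp(2g)$ occur as Sato--Tate groups of abelian varieties of dimension $g$ over number fields, and that the same formula holds over $\Q$. The logarithm of the number of identity components has order exactly $g\log g$. By contrast, $2^{g^2+o(g^2)}$ connected groups satisfy the Sato--Tate axioms. Thus the axioms, which are nearly sufficient in dimension at most $3$, are almost never sufficient in large dimension.
\end{abstract}

\maketitle

\section{Introduction}

To an abelian variety $A$ of dimension $g$ over a number field one attaches a closed subgroup $\ST(A)$ of $\USp(2g)$, its \emph{Sato--Tate group}. The Haar measure of this group is expected to describe the normalized Frobenius polynomials of $A$. Three groups occur for elliptic curves and $52$ for abelian surfaces \cite{FKRS12}. For abelian threefolds, Fit\'e, Kedlaya and Sutherland list $410$ groups, with $14$ identity components \cite{FKS19,FKS21}. These classifications first find the groups satisfying some necessary conditions, the \emph{Sato--Tate axioms}, and then discard a few of them: $3$ out of $55$ for surfaces, and $23$ out of $433$ for threefolds.

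Here we determine how the classification grows with $g$. Let $N(g)$ be the number of conjugacy classes of groups $\ST(A)$, and $N^0(g)$ the number of conjugacy classes of their identity components, as $A$ ranges over abelian varieties of dimension $g$ over all number fields. We use the motivic definition of $\ST(A)$, which depends on no conjecture.

\begin{theorem}\label{thm:main}
As $g\to\infty$, we have
\[
N(g)=6^{\,g^2/4+o(g^2)}.
\]
The same formula counts the Sato--Tate groups of principally polarized abelian varieties of dimension $g$ over $\Q$.
\end{theorem}

\begin{theorem}\label{thm:connected}
There is an absolute constant $C$ such that
\[
\bigl(\tfrac12-o(1)\bigr)\,g\log g\le \log N^0(g)\le C g\log g
\]
as $g\to\infty$. The number of conjugacy classes of connected groups satisfying the Sato--Tate axioms in dimension $g$ is $2^{g^2+o(g^2)}$.
\end{theorem}

In particular, among the groups satisfying the axioms, the proportion which are Sato--Tate groups is at most $(3/8)^{g^2/4-o(g^2)}$. The number $6$ in Theorem~\ref{thm:main} is the number of automorphisms of the elliptic curve $y^2=x^3+1$. Products of its twists give the lower bound, and the work lies in showing that no other construction gives a larger exponent.

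The closest earlier result in arbitrary dimension is the bound of Guralnick and Kedlaya \cite{GK17} on the degree of the endomorphism field, which concerns the size of a single component group. The prospects for classification beyond dimension $3$ are discussed in \cite{FKS21}. The group-theoretic model for Theorem~\ref{thm:main} is Pyber's conjecture that the symmetric group $\mathrm S_n$ has $2^{n^2/16+o(n^2)}$ subgroups, proved by Roney-Dougal and Tracey \cite{RT25}. We borrow from Pyber \cite{Pyb93} the reduction to solvable groups. The idea that abelian sections govern a count of subgroups appears, for congruence subgroups, in \cite{GLP04}.

The argument is organized as follows.
\begin{itemize}
\item In \S\ref{sec:background}, we define the Sato--Tate group, state the axioms, and list the results on finite groups that we use.
\item In \S\ref{sec:connected}, we bound the number of identity components.
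\item In \S\ref{sec:extensions}, we prove the upper bound in Theorem~\ref{thm:main}. We show that the number of subgroups of any finite group is controlled by its abelian sections (Theorem~\ref{thm:subgroups}). We bound these sections by combining the Hodge condition with rationality at one well-chosen prime (Proposition~\ref{prop:sections}). We then embed all component groups in a short list of finite groups.
\item In \S\ref{sec:realization}, we prove the lower bounds by explicit constructions.
\end{itemize}

We prove no new case of the Sato--Tate conjecture or of the Mumford--Tate conjecture. If Sato--Tate groups are defined through $\ell$-adic monodromy, then our lower bounds remain valid, and our upper bounds apply to the abelian varieties that satisfy the Mumford--Tate conjecture.

\section{Background on Sato--Tate groups}\label{sec:background}

Throughout, $n=2g$. A \emph{section} of a group is a quotient of a subgroup. For an integer $m$, we write $m_p$ for the largest power of $p$ dividing $m$.

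\subsection{Definition of the Sato--Tate group}

Let $A$ be an abelian variety of dimension $g$ over a number field $k\subset\C$. Put $V=H_1(A(\C),\Q)$, with the alternating form $\psi$ given by a polarization. Let $\G\subseteq\GSp(V,\psi)$ be the motivic Galois group of $A$ over $k$, defined by absolute Hodge cycles. We need the following facts \cite{Del82}, \cite[\S6]{DM82}.
\begin{itemize}
\item The identity component of $\G$ is the Mumford--Tate group $\MT$. It is the product of the scalars and the Hodge group $\Hg=\MT\cap\Sp(V,\psi)$.
\item The group $\Hg$ is connected and reductive. Over $\C$, it is generated by the $\Aut(\C)$-conjugates of a cocharacter whose weights on $V_\C$ are $\pm1$.
\item For each prime $\ell$, the $\ell$-adic Galois representation of $A$ has image in $\G(\Q_\ell)$, and this image meets every component of $\G$.
\end{itemize}

\begin{definition}
The \emph{Sato--Tate group} $\ST(A)$ is a maximal compact subgroup of $(\G\cap\Sp(V,\psi))(\C)$, viewed as a subgroup of $\USp(n)$ up to conjugacy \cite{BK16}.
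\end{definition}

By the third fact, this agrees with the $\ell$-adic definition whenever the Mumford--Tate conjecture holds for $A$, in particular for $g\le3$.

We recall Minkowski's computation. If $p$ is odd and $\ell$ is a primitive root modulo $p^2$, then
\begin{equation}\label{eq:minkowski}
v_p(|\GL_n(\F_\ell)|)=\sum_{j\ge1}\lfloor n/\varphi(p^j)\rfloor\le 3n/p.
\end{equation}
If $\ell\equiv5\pmod 8$, then $v_2(|\GL_n(\F_\ell)|)\le3n$. The group $\G/\MT$ is a quotient of a closed subgroup of $\GL_n(\Z_\ell)$ for every $\ell$, so its order satisfies all of these upper bounds. Hence this order is $\exp(O(n\log n))$, and its prime factors are at most $n+1$.

\begin{lemma}\label{lem:GL}
The $\GL_n(\C)$-conjugacy class of $\Hg_\C$ determines the class of $\ST(A)^0$. The $\GL_n(\C)$-conjugacy class of $\G_\C$ determines the class of $\ST(A)$ up to $\exp(O(n\log n))$ possibilities.
\end{lemma}
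\begin{proof}
Two symplectic representations of a compact group which are isomorphic as representations are conjugate in $\USp(n)$. It therefore suffices to count the possible similitude characters $\nu$ of $\G_\C$. The identity $\nu^g=\det$ determines $\nu$ on $\MT_\C$, which leaves at most $|\G/\MT|$ possibilities.
\end{proof}

\subsection{Axioms for Sato--Tate groups}

In dimension $g$, the axioms of \cite{FKRS12,FKS19} for a group $G$ read as follows.
\begin{enumerate}
\item[(ST1)] $G$ is a closed subgroup of $\USp(2g)$.
\item[(ST2)] $G^0$ is topologically generated by a nonempty set of circles $\U(1)\to G^0$, each having weights $\pm1$ on $\C^{2g}$.
\item[(ST3)] Every irreducible character of $\GL_{2g}(\C)$ has integral mean on every component of $G$.
\end{enumerate}
A connected group satisfies (ST3) automatically. The Lefschetz condition, which \cite{FKS19} adds for threefolds, is not a necessary condition for $g\ge4$ and is omitted.

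\subsection{Results on finite groups}

We write $d(\Gamma)$ for the least number of generators of $\Gamma$. Some of the following results depend on the classification of finite simple groups.
\begin{enumerate}
\item[(F1)] A finite group is generated by a solvable subgroup and one further element \cite{AG82}.
\item[(F2)] The group $\mathrm S_m$ has at most $2^{17m}$ conjugacy classes of maximal solvable subgroups \cite{Pyb93}. Each has order at most $24^{(m-1)/3}$ \cite{Dix67}.
\item[(F3)] A finite solvable group whose Sylow subgroups are generated by $d$ elements is generated by $d+1$ elements \cite{Kov68}.
\item[(F4)] An irreducible primitive subgroup of $\GL_m(\F_\ell)$ is generated by at most $2\log_2m+1$ elements \cite{HR13}. There are at most $\ell^{cmd}$ conjugacy classes of $d$-generated irreducible subgroups of $\GL_m(\F_\ell)$, for an absolute constant $c$ \cite{JP11}.
\item[(F5)] An abelian quotient of a $p$-subgroup of $\mathrm S_m$ has order at most $p^{\lfloor m/p\rfloor}$ \cite{KP89}. A finite $2$-subgroup of $\GL_t(\Q)$ is conjugate to a group of signed permutation matrices \cite[\S1]{Ser07}, so its abelian quotients have order at most $2^t$.
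\item[(F6)] Let $X\le\Gamma$, and suppose that $[X:X\cap X^y]\le b$ for all $y\in\Gamma$. Then $\Gamma$ has a normal subgroup $B$ such that $[X:X\cap B]$ and $[B:X\cap B]$ are bounded in terms of $b$ \cite{BL89}.
\item[(F7)] Suppose that for every $j$-tuple of elements of $\Gamma$, two of the $j!$ orderings have the same product. Then $\Gamma$ has a characteristic subgroup $\Gamma_0$ such that $[\Gamma:\Gamma_0]$ and $|[\Gamma_0,\Gamma_0]|$ are bounded in terms of $j$ \cite{EP11}.
\item[(F8)] Let $Z\le C$ be finite groups, and suppose that a random element of $Z$ commutes with a random element of $C$ with probability at least $\delta$. Then there are a normal subgroup $C_0\le C$ and a subgroup $Z_0\le Z$ such that $[C:C_0]$, $[Z:Z_0]$ and $|[C_0,Z_0]|$ are bounded in terms of $\delta$ \cite{DS22}.
\end{enumerate}

\begin{lemma}\label{lem:few}
Let a finite group $\Gamma$ act linearly on a complex vector space $E$ of dimension $D$. Then some $\lfloor\log_2D\rfloor+1$ elements of $\Gamma$ have $E^\Gamma$ as their common fixed space.
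\end{lemma}
\begin{proof}
We may assume that the action is unitary and that $E^\Gamma=0$. Let $\Pi$ be the orthogonal projection onto a subspace $E'$. The operator $(2+\gamma+\gamma^{-1})/4$ is positive semidefinite and is the identity on $E^\gamma$, so
\[
\dim(E'\cap E^\gamma)\le\tr\bigl(\Pi\,(2+\gamma+\gamma^{-1})/4\bigr).
\]
The mean of the right side over $\Gamma$ is $\frac12\dim E'$. Thus each new element can be chosen to halve the dimension of the common fixed space.
\end{proof}

\section{Identity components}\label{sec:connected}

Let $H\subseteq\GL_n(\C)$ be a connected reductive group generated by cocharacters with weights $\pm1$. Write $\C^n=\bigoplus_{i\in I}V_i^{m_i}$, with the $V_i$ irreducible and distinct, and put $d_i=\dim V_i$.

\begin{lemma}\label{lem:derived}
Up to conjugacy, there are $\exp(O(n\log n))$ possibilities for the derived group of $H$ together with this ordered decomposition.
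\end{lemma}
\begin{proof}
Let $\mathfrak s$ be a simple factor of the Lie algebra of $H$. One of the generating cocharacters has a nonzero projection $2y$ to $\mathfrak s$, and we choose simple roots for which $y$ is dominant. Then $y$ pairs integrally with the roots. Its eigenvalues on an irreducible $\mathfrak s$-constituent of $\C^n$ lie in an interval of length $1$. The highest weight $\lambda$ of such a constituent therefore satisfies $\langle\lambda-w_0\lambda,y\rangle\le1$, where $w_0$ is the longest element of the Weyl group. For a fundamental weight $\omega$, every simple root occurs in $\omega-w_0\omega$ with a positive integer coefficient. Hence $\lambda$ is zero or fundamental.

As a representation of the derived Lie algebra, each $V_i$ is thus a tensor product of at most $\log_2d_i$ fundamental representations of simple factors. Everything is specified by $O(n)$ integers of size $O(n)$.
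\end{proof}

It remains to specify the center $\mathfrak z$ of the Lie algebra, which is a subspace of $\C^I$. It is spanned by the projections
\[
a(h)=\bigl(\tr(dh\mid V_i)/d_i\bigr)_{i\in I}
\]
of the generating cocharacters $h$. The $i$th coordinate of $a(h)$ has at most $d_i+1\le2^{d_i}$ possible values.

\begin{proposition}\label{prop:connected}
At most $2^{g^2+O(g\log g)}$ conjugacy classes of connected groups satisfy the axioms. The groups $\Hg_\C$, and hence the groups $\MT_\C$, lie in $\exp(O(n\log n))$ conjugacy classes of $\GL_n(\C)$.
\end{proposition}
\begin{proof}
Suppose that $H\subseteq\Sp_n(\C)$. The coordinates of $a(h)$ vanish at the self-dual $V_i$ and are opposite at dual pairs. So $\dim\mathfrak z\le g$, and there are at most $2^g$ possible vectors $a(h)$. With Lemma~\ref{lem:derived}, this proves the first assertion.

For $H=\Hg_\C$, the group $\Aut(\C)$ acts on $I$ through a permutation group $\Delta$, and $\mathfrak z$ is spanned by a single orbit $\Delta\cdot a(h)$. By the double centralizer theorem, the linear span of the permutation matrices in $\Delta$ is determined by the space of $\Delta$-invariants in $\C^{I\times I}$. It suffices to count these spaces.

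By (F1), we have $\Delta=\langle S,\gamma\rangle$ with $S$ solvable. By Lemma~\ref{lem:few}, replacing $S$ by $O(\log n)$ suitable elements of $S$ does not change the invariants. By (F2), there are at most $2^{17n}n!$ choices for a maximal solvable group containing $S$, and then $24^{O(n\log n)}$ choices for these elements. There are at most $n!$ choices for $\gamma$.
\end{proof}

\section{Extensions}\label{sec:extensions}

\subsection{Counting subgroups of a finite group}

For a finite abelian group $Z$, let $r_{p,j}$ be the dimension of $p^{j-1}Z/p^jZ$ over $\F_p$, and define
\[
\|Z\|^2=\log|\End(Z)|=\sum_{p,j}r_{p,j}^2\log p.
\]
This quantity does not increase on passing to a section. If $Z$ has a filtration with quotients $Z_i$, then
\begin{equation}\label{eq:norm}
\|Z\|\le\Bigl\|\bigoplus Z_i\Bigr\|\le\sum\|Z_i\|,
\end{equation}
by left exactness of $\mathrm{Hom}$ and the triangle inequality. In particular, $\|Z\|\le a\sqrt{\log p}$ if $|Z|=p^a$.

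By Birkhoff's formula \cite{But94}, the number of subgroups of $Z$ with given invariants $s_{p,j}$ is at most $\prod 4p^{s_{p,j}(r_{p,j}-s_{p,j})}$, where the product is over the pairs with $r_{p,j}>0$. Hence $Z$ has at most $|Z|^3\exp(\|Z\|^2/4)$ subgroups.

\begin{theorem}\label{thm:subgroups}
For every $\epsilon>0$ there is a constant $c$ with the following property. Let $W$ be a finite group whose abelian sections $Z$ all satisfy $\|Z\|\le a$. Then the number of subgroups of $W$ is at most
\[
|W|^c\exp\bigl(a^2/4+\epsilon\log^2|W|\bigr).
\]
\end{theorem}
\begin{proof}
Put $s=2/\epsilon$. In this proof, ``bounded'' means bounded in terms of $s$, and implied constants depend on $s$. Call two subgroups \emph{close} if their intersection has bounded index in both. Every subgroup of $W$ is generated by at most $\log_2|W|$ elements, so it has $|W|^{O(1)}$ subgroups of bounded index. It also has $|W|^{O(1)}$ overgroups in which it has bounded index. Hence it is close to $|W|^{O(1)}$ subgroups. The same holds in any section of $W$.

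Let $\Gamma\le W$. Choose $X\le\Gamma$ to maximize $|X|e^{-s\,d(X)}$. Comparison with the trivial group gives $d(X)\le s^{-1}\log|W|$, so there are at most $\exp(s^{-1}\log^2|W|)$ possibilities for $X$. By maximality,
\begin{equation}\label{eq:growth}
[\langle X,y_1,\dots,y_j\rangle:X]\le e^{sj}\qquad(y_1,\dots,y_j\in\Gamma).
\end{equation}
The case $j=1$ gives $[X:X\cap X^y]\le e^s$ for all $y\in\Gamma$. By (F6), $X$ is close to a normal subgroup $B_0$ of $\Gamma$.

By \eqref{eq:growth}, any $j$ elements of $\Gamma/B_0$ generate a group of order at most $e^{sj}[X:X\cap B_0]$. This is less than $j!$ for some bounded $j$, so (F7) applies to $\Gamma/B_0$. We obtain normal subgroups $B\le\Gamma_0$ of $\Gamma$ such that $B$ is close to $X$, the group $\Gamma_0$ is close to $\Gamma$, and $Z=\Gamma_0/B$ is abelian.

It remains to count the abelian subgroups $Z$ of $W_1=N_W(B)/B$, for a given $B$. Choose $Y\le Z$ to minimize $|C_{W_1}(Y)|e^{s\,d(Y)}$. Again there are at most $\exp(s^{-1}\log^2|W|)$ possibilities for $Y$. The group $C=C_{W_1}(Y)$ contains $Z$, and by minimality each element of $Z$ has at most $e^s$ conjugates in $C$.

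Take $C_0$ and $Z_0$ as in (F8), and replace $Z_0$ by $Z_0\cap C_0$. Then $D=[C_0,Z_0]$ is a normal subgroup of $C_0$ of bounded order. Given $Y$, there are $|W|^{O(1)}$ possibilities for $(C_0,D)$. The group $Z_0D/D$ lies in the center of $C_0/D$, which is an abelian section of $W$. So there are at most $|W|^3e^{a^2/4}$ possibilities for $Z_0D$. Finally, $Z$ is close to $Z_0D$.
\end{proof}

\subsection{Abelian sections}

Fix an integer $P\ge3$, and let $\varpi$ be the set of primes $p\le P$. We consider primes $\ell>P$ such that
\begin{equation}\label{eq:ell}
\ell\equiv5\ (\mathrm{mod}\ 8),\quad\text{and $\ell$ is a primitive root modulo $p^2$ for all odd $p\in\varpi$.}
\end{equation}
For such $\ell$, the $\varpi$-parts of $\ell-1$ and $\ell+1$ are $4$ and $6$.

\begin{proposition}\label{prop:sections}
Let $\ell$ satisfy \eqref{eq:ell}. Let $H$ be a connected reductive $\Q_\ell$-subgroup of $\Sp_{2g}$ which has, over $\Qlbar$, a cocharacter with weights $\pm1$. Let $W\subseteq\GSp_{2g}(\Q_\ell)$ be a finite $\varpi$-group normalizing $H$. Then every abelian section $Z$ of $W/(W\cap H)$ satisfies
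\[
\|Z\|\le(g+1)\sqrt{\log6}.
\]
\end{proposition}

We need two lemmas. The first is due to Borel and Mostow \cite{BM55}; we recall the argument to keep track of the ground field.

\begin{lemma}\label{lem:torus}
A finite nilpotent group $\Lambda$ of $\Q_\ell$-automorphisms of a connected reductive group $H$ preserves a maximal torus defined over $\Q_\ell$.
\end{lemma}
\begin{proof}
We may assume that $\Lambda\ne1$. Let $z\neq1$ be central in $\Lambda$. Then $(H^z)^0$ is a $\Lambda$-stable reductive group of smaller dimension. By induction it has a $\Lambda$-stable maximal torus over $\Q_\ell$. Since $z$ is semisimple, the centralizer of this torus in $H$ is a maximal torus of $H$ \cite{BM55}.
\end{proof}

\begin{lemma}\label{lem:coinv}
Let a finite nilpotent group $\Lambda$ act on a torus $\Sb$ over $\Qlbar$, with $\Sb^\Lambda$ finite. Write $\Lambda=\Lambda_p\times\Lambda_{p'}$, with $\Lambda_p$ the Sylow $p$-subgroup, and put $\rho_p=\dim\Sb^{\Lambda_{p'}}$. For every finite $\Lambda$-stable subgroup $F\subset\Sb$, the coinvariants satisfy
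\[
|F_\Lambda|_p\le p^{\rho_p/(p-1)}.
\]
\end{lemma}
\begin{proof}
We may assume that $F$ is a $p$-group. The norm identifies $F_{\Lambda_{p'}}$ with a subgroup of $(\Sb^{\Lambda_{p'}})^0$, so we may also assume that $\Lambda$ is a $p$-group acting faithfully, and that $\Sb\neq1$. Let $z\in\Lambda$ be central of order $p$, and put $\Sb_1=(\Sb^z)^0$. On $\Sb/\Sb_1$, the element $z$ has exactly $p^{e}$ fixed points, where $e=\dim(\Sb/\Sb_1)/(p-1)$. The coinvariants and invariants of $z$ on the finite group $F/(F\cap\Sb_1)$ have the same order, which is thus at most $p^e$. Now apply induction to $F\cap\Sb_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sections}]
The similitude character takes values in $\mu_4$ on $W$. By \eqref{eq:norm}, it suffices to prove that $\|Z\|\le g\sqrt{\log6}$ when $W\subseteq\Sp_{2g}(\Q_\ell)$. There is a subgroup $\Lambda\le W$ with a surjection $\Lambda\to Z$ that kills $\Lambda\cap H$. Take $\Lambda$ minimal. Then the kernel lies in the Frattini subgroup, so $\Lambda$ is nilpotent.

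\emph{Reduction to one orbit.}
By Lemma~\ref{lem:torus}, $\Lambda$ normalizes a maximal $\Q_\ell$-torus $T$ of $H$. Over $\Qlbar$, this torus has a cocharacter $h$ with weights $\pm1$. Applying the lemma to the centralizer of $T$ in $\Sp_{2g}$, we obtain a maximal $\Q_\ell$-torus $\T\supseteq T$ of $\Sp_{2g}$ normalized by $\Lambda$. Extend $\Lambda\to Z$ to the group $T\Lambda$ over $\Qlbar$ by making it trivial on $T$.

The weight lines of $\T$ form $g$ dual pairs. They are permuted by $\Lambda$ and by $\Gal(\Qlbar/\Q_\ell)$, and these actions commute. Let $O$ be an orbit of the product of these two groups on the set of pairs. It consists of $f$ orbits of $\Lambda$, of a common size $k$. Put $w=fk$. Let $V_O$ be the sum of the $2w$ lines in $O$, and let $\T_O$ be the corresponding factor of $\T$. Call $O$ \emph{reversed} if some element of $\Lambda$ interchanges the two lines of a pair in $O$.

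Order the orbits so that the reversed ones come last. If $O$ is not reversed, consider the subgroup of $\Lambda$ acting trivially on $V_{O'}$ for all earlier $O'$. If $O$ is reversed, consider the subgroup of $T\Lambda$ with this property. In either case, let $N$ be the image of this subgroup in $\Sp(V_O)$.

The successive kernels in $\Lambda$ filter $Z$, down to the image of the kernel on all orbits that are not reversed. That image lies in the image of the corresponding kernel in $T\Lambda$, which is filtered by the successive kernels in $T\Lambda$. Hence $\|Z\|\le\sum_O\|Z_O\|$, where $Z_O$ is an abelian quotient of $N/N^0$ on which conjugation by $\Lambda$ is trivial. We shall prove that
\begin{equation}\label{eq:orbit}
\|Z_O\|\le w\sqrt{\log6}.
\end{equation}
This suffices, because the numbers $w$ have sum $g$. For the comparisons below, note that $\sqrt{\log2}=0.8325\ldots$ and $\sqrt{\log6}=1.3385\ldots$.

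Put $F=(N\cap\T_O)/N^0$, and let $\bar N=N/(N\cap\T_O)$ be the group of permutations of the lines induced by $N$. Then $Z_O$ is an extension of an abelian quotient of $\bar N$ by a quotient of $F_\Lambda$. The Galois group permutes the $f$ orbits of $\Lambda$ transitively, so $\bar N$ acts faithfully on the lines of any one of them. Since $\Lambda$ is nilpotent, the Sylow $p$-subgroup of $\bar N$ then acts faithfully on $k_p$ points, except that $k_2$ must be replaced by $2k_2$ if $O$ is reversed.

\emph{Orbits that are not reversed.}
Here $N$ is finite and $F\subset\T_O(\Q_\ell)$. The torus $\Sb_0=(\T_O^\Lambda)^0$ has dimension $f$. A point of $\Sb_0(\Q_\ell)$ is determined by its eigenvalue $\zeta$ on one line, and the pair $\{\zeta,\zeta^{-1}\}$ has at most $f$ Galois conjugates. So the $\varpi$-torsion of $\Sb_0(\Q_\ell)$ is cyclic, of an order $m$ such that $\ell^{e}\equiv\pm1\pmod m$ for some $1\le e\le f$.

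If $f=1$, then $m$ divides $4$ or $6$. In general, \eqref{eq:ell} gives $m_2\mid4e$, and $\varphi(m_p)\mid2e$ for odd $p$. Therefore $m\le4f\cdot3\cdot5\cdots(2f+1)$, which implies that $\sqrt{\log m}\le1.1f$ for $f\ge2$.

Let $Z'$ be the quotient of $Z_O$ by the image of $F\cap\Sb_0$. Apply (F5) to $\bar N$, and apply Lemma~\ref{lem:coinv} to $\T_O/\Sb_0$, for which $\rho_p=f(k_p-1)$. We obtain
\begin{equation}\label{eq:Zprime}
v_p(|Z'|)\le\frac{f(k_p-1)}{p-1}+\Bigl\lfloor\frac{k_p}{p}\Bigr\rfloor.
\end{equation}
If $k=1$, then $Z'$ is trivial and \eqref{eq:orbit} follows. In general $\sum_p(k_p-1)\le k-1$ and $\sum_{p\mid k}k_p\le k$, so
\[
\|Z_O\|\le\sqrt{\log m}+\bigl(f(k-1)+k/2\bigr)\sqrt{\log2}.
\]
If $f,k\ge2$, this is at most $1.18\,w$. If $f=1$, it is at most $1.249\,k+0.507$, which gives \eqref{eq:orbit} for $k\ge6$. We treat the remaining cases with $f=1$ using \eqref{eq:norm} and \eqref{eq:Zprime}.
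\begin{itemize}
\item If $k=3$ or $k=5$, then $\|Z_O\|\le\sqrt{\log6}+2\sqrt{\log k}<k\sqrt{\log6}$.
\item If $k=4$, then $\|Z_O\|^2\le\|\cyc2^5\times\cyc m\|^2\le36\log2+\log3<16\log6$.
\item If $k=2$ and $m\mid4$, then $\|Z_O\|^2\le\|\cyc2^2\times\cyc4\|^2=10\log2<4\log6$.
\item If $k=2$ and $m\nmid 4$, then $m=6$ and $|Z_O|$ divides $24$. We have $\|Z_O\|^2\le5\log2+\log3<4\log6$, unless the $2$-part of $Z_O$ is $\cyc2^3$.
\end{itemize}

Suppose that the last exception occurs. Then $F_\Lambda$ has a quotient $\cyc2^2$, so $F$ contains $\T_O[2]$, and all points of $\T_O[2]$ are rational. The group $\Lambda$ acts on the cocharacter lattice $\Z^2$ of $\T_O$ by interchanging the coordinates. The Galois group acts by signed permutations which commute with this action and are trivial modulo $2$, hence by $\pm1$. Thus $\T_O\simeq\Sb_0\times\Sb_0$. As $m=6$, the $2$-part of $F$ equals $\T_O[2]$. But the coinvariants of $\T_O[2]$ have order $2$, a contradiction.

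\emph{Reversed orbits.}
Here every pair in $O$ is reversed by an element of the Sylow $2$-subgroup $\Lambda_2$, so $\T_O^{\Lambda_2}$ is finite. Put $t=\dim N^0$ and $k'=k/k_2$. For the torus $\T_O/N^0$, we have $\rho_p=0$ for odd $p$, and $\rho_2\le\min(fk_2,w-t)$. Lemma~\ref{lem:coinv} and (F5) give
\[
\|Z_O\|\le\Bigl(fk_2+k_2+\tfrac12\sum_{p\mid k'}k_p\Bigr)\sqrt{\log2}.
\]
Unless $f=k'=1$, this is at most $\frac32w\sqrt{\log2}<w\sqrt{\log6}$.

Suppose finally that $f=k'=1$, so that $\bar N$ is a $2$-group. This is where we use the Hodge condition. Let $T_O$ be the image of $T$ in $\T_O$. It normalizes $N$, so $[N,T_O]\subseteq N^0\subseteq T_O$. Therefore $\bar N$ acts on the rational cocharacter space of $T_O$ through a finite subgroup of $\GL_t(\Q)$. The kernel of this action fixes $h$, and so it permutes faithfully the $w$ lines on which $h$ has weight $1$. By (F5), an abelian quotient of $\bar N$ has order at most $2^{t+w/2}$. Since $|F_\Lambda|$ divides $2^{w-t}$, the group $Z_O$ is a $2$-group of order at most $2^{3w/2}$. This proves \eqref{eq:orbit}.
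\end{proof}

\subsection{Finite ambient groups}

We keep $P$ fixed and take $n$ large in terms of $P$. Let $\pi$ be the set of primes $p\le n+1$.

\begin{lemma}\label{lem:prime}
There is a prime $\ell_0\in(n^{10},2n^{10}]$ satisfying \eqref{eq:ell} and
\begin{equation}\label{eq:average}
\sum_{p\in\pi}p^{-1/10}\log|\GL_n(\F_{\ell_0})|_p\le c_0n,
\end{equation}
where $c_0$ is an absolute constant.
\end{lemma}
\begin{proof}
Choose $\ell$ at random among the primes of this interval in one residue class, of modulus $8\prod_{2<p\le P}p^2$, that satisfies \eqref{eq:ell}. By Minkowski's computation, the primes $p\le P$ contribute $O(n)$ to the sum.

Let $P<p\le n+1$, and let $o_j$ be the order of $\ell$ modulo $p^j$. Then $v_p(|\GL_n(\F_\ell)|)=\sum_j\lfloor n/o_j\rfloor$. Let $p^J$ be the largest power of $p$ not exceeding $n^5$. By the Brun--Titchmarsh inequality and the prime number theorem in progressions, for $j\le J$ each class modulo $p^j$ has probability $O(1/\varphi(p^j))$, with an absolute constant.

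At most $n^2$ classes modulo $p^J$ have order at most $n$. So, with probability $1-O(1/n)$, the terms with $j>J$ vanish for every $p$. Writing $\tau$ for the divisor function, the remaining terms have mean
\[
O\Bigl(n\sum_j\frac{\tau(\varphi(p^j))}{\varphi(p^j)}\Bigr)=O(np^{-19/20}).
\]
Since $\sum_pp^{-21/20}\log p$ converges, Markov's inequality gives the result.
\end{proof}

Fix such an $\ell_0$. Call a finite subgroup of $\GL_n(\C)$ \emph{admissible} if it is a $\pi$-group and its elements satisfy $\tr(x^{\ell_0})=\tr(x)$. Brauer characters identify the conjugacy classes of admissible groups with the conjugacy classes of $\pi$-subgroups of $\GL_n(\F_{\ell_0})$. By \eqref{eq:average}, an admissible group has order $\exp(O(n^{11/10}))$, and an admissible $\varpi$-group has order at most $\exp(c_0Pn)$.

\begin{lemma}\label{lem:lists}
There are a list $\mathcal L$ of admissible groups and a list $\mathcal L_0$ of admissible $\varpi$-groups, each of length $\exp(O(n\log^2n))$, with the following properties. Every admissible group is conjugate into a member of $\mathcal L$. Every solvable admissible $\varpi$-group is conjugate into a member of $\mathcal L_0$.
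\end{lemma}
\begin{proof}
A $\pi$-subgroup of $\GL_n(\F_{\ell_0})$ is completely reducible, and each irreducible constituent is induced from a primitive representation. So the subgroup is conjugate into a product $\prod_iR_i\wr\mathrm S_{k_i}$, where $R_i\subseteq\GL_{m_i}(\F_{\ell_0})$ is a primitive $\pi$-group and $\sum m_ik_i=n$. This product is a $\pi$-group. By (F4), there are $\ell_0^{O(n\log n)}$ such products up to conjugacy.

For a solvable $\varpi$-group, the $R_i$ are $\varpi$-groups, and we may replace $\mathrm S_{k_i}$ by a Hall $\varpi$-subgroup of a maximal solvable subgroup of $\mathrm S_{k_i}$. By (F2), this multiplies the count by at most $2^{17n}$.
\end{proof}

We say that a connected reductive group is \emph{adapted} to a finite group $\Gamma$ if $\Gamma$ normalizes it, together with a Borel subgroup and a maximal torus of that Borel subgroup.

\begin{lemma}\label{lem:lift}
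For each abelian variety $A$ of dimension $g$, there are a prime $\ell$ satisfying \eqref{eq:ell} and a finite subgroup $\Gamma\subset\G(\Q_\ell)$ such that, after identifying $\Qlbar$ with $\C$:
\begin{enumerate}
\item[(a)] $\G=\MT\cdot\Gamma$, and $\MT$ is adapted to $\Gamma$;
\item[(b)] $\Gamma$ lies in a subgroup of $\GL(V_{\Q_\ell})$ which is conjugate over $\C$ to a member of $\mathcal L$;
\item[(c)] each solvable $\varpi$-subgroup of $\Gamma$ lies in a subgroup of $\GL(V_{\Q_\ell})$ which is conjugate over $\C$ to a member of $\mathcal L_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $M=\prod_{p\in\pi}p^3|\GL_n(\F_{\ell_0})|_p$. Choose a prime $\ell\equiv\ell_0\pmod M$ so large that the closure of $\MT$ in $\GL(T_\ell A)$ is reductive over $\Z_\ell$. This group scheme has a Borel pair, and any two are conjugate by a $\Z_\ell$-point.

The compact group $\G(\Q_\ell)\cap\GL(T_\ell A)$ contains the Galois image, so it surjects onto $\G/\MT$. The same is then true of the stabilizer in it of a Borel pair $(B,T)$. This stabilizer is an extension of the $\pi$-group $\G/\MT$ by $T(\Z_\ell)$. By the Schur--Zassenhaus theorem, the prime-to-$\pi$ part of $T(\Z_\ell)$ has a complement $\Gamma$ in the stabilizer. This is a finite $\pi$-group satisfying (a).

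The orders of $\GL_n(\F_\ell)$ and $\GL_n(\F_{\ell_0})$ have the same $\pi$-part. So the orders of $\Gamma$ and of all admissible groups divide $M$. A representation of a finite group of order prime to $\ell$ is realizable over $\Q_\ell$ exactly when $\tr(x^\ell)=\tr(x)$ for all $x$. Hence $\Gamma$ is admissible, and all members of the two lists are realizable over $\Q_\ell$. Representations over $\Q_\ell$ with the same character are isomorphic, so (b) and (c) follow from Lemma~\ref{lem:lists}.
\end{proof}

\begin{lemma}\label{lem:position}
Let $\Gamma\subset\GL_n(\C)$ be finite. The subgroups of $\GL_n(\C)$ which are adapted to $\Gamma$ and conjugate to some $\MT_\C$ form $\exp(O(n\log^2n))$ orbits under the centralizer of $\Gamma$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:few}, a subgroup of $\Gamma$ with $O(\log n)$ generators has the same centralizer. So we may assume that $d(\Gamma)=O(\log n)$. By Proposition~\ref{prop:connected}, it suffices to consider the conjugates of one group $H$. Fix a Borel pair $(B,T)$ of $H$, and let $\mathcal N$ be the normalizer of $(H,B,T)$ in $\GL_n(\C)$. We must count, up to $\mathcal N$-conjugacy, the homomorphisms $\Gamma\to\mathcal N$ which are isomorphic to the given representation of $\Gamma$.

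There are $(n!)^{O(\log n)}$ possible actions of $\Gamma$ on the weights of $T$ in $\C^n$. Such an action determines the actions on $T$ and on the simple roots. For each orbit of simple roots, the stabilizer of a root acts on its root space by a character occurring in $\End(\C^n)$. There are at most $n^2$ choices for this character. These choices determine the action of $\Gamma$ on the sum of the simple root spaces up to rescaling the root vectors. They therefore determine its action on $H$ up to conjugation by $T$.

Fix this action. A representation of $H\rtimes\Gamma$ is determined by the representations of the stabilizers $\Gamma_\lambda$ on the spaces of highest weight vectors of weight $\lambda$. Each of these is a subrepresentation of $\C^n|_{\Gamma_\lambda}$, of known dimension $m_\lambda$. So there are at most $\prod(n+1)^{m_\lambda}\le(n+1)^n$ possibilities up to isomorphism. Homomorphisms that give isomorphic representations of $H\rtimes\Gamma$ are conjugate under the centralizer of $H$, which lies in $\mathcal N$.
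\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
We have $\log N(g)\le(\frac14\log6+o(1))g^2$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:GL}, it suffices to count the groups $\G_\C$ up to conjugacy in $\GL_n(\C)$. Given $A$, take $\ell$ and $\Gamma$ as in Lemma~\ref{lem:lift}.

By (F1), the group $\G/\MT$ is generated by one element and a solvable subgroup $S$. In turn, $S$ is generated by a Hall $\varpi$-subgroup $S_0$, Sylow $p$-subgroups $S_p$ for $P<p\le\sqrt n$, and a Hall subgroup $S_\infty$ for the primes exceeding $\sqrt n$. By \eqref{eq:minkowski} and (F3), we have $d(S_p)\le3n/p$ and $d(S_\infty)=O(\sqrt n)$.

A minimal subgroup $\Lambda\le\Gamma$ mapping onto $S_0$ is a solvable $\varpi$-group, because the kernel lies in its Frattini subgroup. Lift the other generators to a tuple $\by$ of elements of $\Gamma$, in such a way that those of $S_p$ lie in a $p$-subgroup. By Lemma~\ref{lem:few}, there is a tuple $\bx$ of $O(\log n)$ elements of $\Lambda$ with the same invariants as $\Lambda$ in
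\[
\mathcal E=\End(\End(\C^n)).
\]
Since $\End(\C^n)$ embeds equivariantly in $\mathcal E$, the tuple $\bx$ and the group $\Lambda$ have the same centralizer.

The group $\G$ is generated by $\MT\cdot\Lambda$ and $\by$. We claim that its conjugacy class is determined by the conjugacy classes of
\[
(\MT,\bx,\by)\qquad\text{and}\qquad(\MT\cdot\Lambda,\bx).
\]
Indeed, suppose that two abelian varieties give the same two classes. After conjugating, we may assume that the triples are equal. An element carrying $(\MT\cdot\Lambda,\bx)$ to $(\MT\cdot\Lambda',\bx)$ normalizes $\MT$ and centralizes $\bx$. It therefore centralizes $\Lambda$, so $\MT\cdot\Lambda=\MT\cdot\Lambda'$. This proves the claim.

\emph{The triples.}
We may assume that $\Gamma$ lies in a member $\Omega$ of $\mathcal L$. To specify $(\bx,\by)$, choose $O(\sqrt n)$ elements of $\Omega$. Then, for each $p\in(P,\sqrt n]$, choose a Sylow $p$-subgroup of $\Omega$ and $\lfloor 3n/p\rfloor$ of its elements. Finally, apply Lemma~\ref{lem:position} to $\langle\bx,\by\rangle$. By \eqref{eq:average}, the logarithm of the number of classes of triples is at most
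\[
O(n^{8/5})+3n\sum_{p>P}p^{-1}\log|\Omega|_p\le O(n^{8/5})+3c_0P^{-9/10}n^2.
\]

\emph{The pairs.}
Let $\Omega_0\subset\GL(V_{\Q_\ell})$ be a group containing $\Lambda$, as in Lemma~\ref{lem:lift}(c). Let $W$ be the subgroup of $\Omega_0$ fixing all $\bx$-invariant elements of $\mathcal E$. Then $\Lambda\subseteq W$, and $W$ has the same centralizer as $\bx$. By Lemmas~\ref{lem:lists} and~\ref{lem:position}, there are $\exp(O_P(n\log^2n))$ possibilities for $(W,\bx,\MT)$ up to conjugacy.

The $\bx$-invariant elements of $\mathcal E$ include the adjoint involution of $\psi$. They also include the projection onto the Lie algebra of $\MT$ which is orthogonal for the trace form. Hence $W$ lies in $\GSp(V,\psi)(\Q_\ell)$ and normalizes $\MT$ and $\Hg$. By Proposition~\ref{prop:sections}, the abelian sections $Z$ of $\bar W=W/(W\cap\MT)$ satisfy $\|Z\|\le(g+1)\sqrt{\log6}$. Moreover, $\log|\bar W|\le c_0Pn$.

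The group $\MT\cdot\Lambda$ is determined by a subgroup of $\bar W$. By Theorem~\ref{thm:subgroups}, for fixed $P$ the logarithm of the number of classes of pairs is therefore at most $(\frac14\log6+o(1))g^2$.

Adding the two estimates gives
\[
\limsup_{g\to\infty}g^{-2}\log N(g)\le\tfrac14\log6+12c_0P^{-9/10}.
\]
The result follows on letting $P\to\infty$.
\end{proof}

\section{Realization}\label{sec:realization}

The upper bounds in Theorems~\ref{thm:main} and~\ref{thm:connected} are given by Propositions~\ref{prop:upper} and~\ref{prop:connected}, with Lemma~\ref{lem:GL}. The three constructions below give the lower bounds and complete the proofs. We use the fact that two subgroups of a maximal torus of $\USp(2g)$ which are conjugate in $\USp(2g)$ are conjugate under the Weyl group, of order $2^gg!$.

\subsection{Sextic twists}

This is a case of the twisting construction used in \cite{FKS19}. Let $E_d$ be the elliptic curve $y^2=x^3+d$, and put $K=\Q(\zeta_3)$. Let $D$ be any subgroup of $\mu_6^{g-1}\times\{1\}$. Choose generators $(\zeta_6^{c_{ij}})_{i}$ of $D$, indexed by $j$, and distinct primes $q_j\ge5$. Put
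\[
d_i=\prod_jq_j^{c_{ij}},\qquad A=E_{d_1}\times\dots\times E_{d_g}.
\]
Then $A$ is a principally polarized abelian variety over $\Q$.

Over $K$, it is the twist of $E_1^g$ by the sextic Kummer characters of the $d_i$. The $q_j$ are independent in $K^\times/K^{\times6}$, so these characters have joint image $D$. The Galois image of $E_1^g$ over $K$ lies in its Mumford--Tate group. It follows that $\ST(A_K)=\U(1)\cdot D$, with $\U(1)$ embedded diagonally in the maximal torus $\U(1)^g$.

This subgroup of $\U(1)^g$ determines $D$, and it is the centralizer of $\ST(A)^0$ in $\ST(A)$. Counting subspaces of $\F_2^{g-1}$ and $\F_3^{g-1}$, we obtain at least
\[
6^{\lfloor(g-1)^2/4\rfloor}/(2^gg!)
\]
conjugacy classes of groups $\ST(A)$.

\subsection{Tori attached to hypergraphs}

Let $q_1,\dots,q_s$ be distinct primes, and let $A_v$ be an elliptic curve with complex multiplication by $\Q(\sqrt{-q_v})$. For a triple $e=\{a,b,c\}$, the embeddings of the CM field $\Q(\sqrt{-q_a},\sqrt{-q_b},\sqrt{-q_c})$ are indexed by $(x,y,z)\in\{\pm1\}^3$. The embeddings at which the majority function
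\[
\maj(x,y,z)=(x+y+z-xyz)/2
\]
equals $1$ form a CM type. Let $B_e$ be an abelian fourfold of this type. For a set $\mathcal H$ of triples, put
\[
A_{\mathcal H}=A_1^r\times\prod_{v=1}^sA_v^2\times\prod_{e\in\mathcal H}B_e,
\]
where $r\ge0$ is chosen to make the dimension equal to $g$.

The Galois conjugates of the Hodge cocharacter of $A_{\mathcal H}$ are indexed by $\sigma\in\{\pm1\}^s$. They generate the Hodge group, which is a torus, so its characters may be identified with functions of $\sigma$. Its weights are the functions $\pm\sigma_v$, with multiplicity at least $2$, and the functions $\maj(x\sigma_a,y\sigma_b,z\sigma_c)$ for $\{a,b,c\}\in\mathcal H$, with multiplicity $1$.

Let $\chi$ be a weight belonging to $e$. We have $\maj(x,y,z)-\maj(x,-y,-z)=y+z$, whereas the difference between $\chi$ and a weight not belonging to $e$ has a cubic term. Hence $v\in e$ if and only if $\chi$ differs from some weight by $\pm\sigma_v\pm\sigma_u$ with $u\ne v$. The conjugacy class of $\ST(A_{\mathcal H})^0$ therefore determines the hypergraph $\mathcal H$ up to isomorphism.

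Take $s=\lfloor g/\log g\rfloor$ and $|\mathcal H|=t=\lfloor(g-2s)/4\rfloor$. Then
\[
N^0(g)\ge\frac1{s!}\binom{\binom s3}{t}=\exp\bigl((\tfrac12+o(1))\,g\log g\bigr).
\]

\subsection{Tori satisfying the axioms}

Any nontrivial subtorus of $\U(1)^g$ whose Lie algebra is spanned by vectors in $\{\pm1\}^g$ satisfies the axioms. We count these subtori as in Zuev's enumeration of threshold functions \cite{Zue89}. Put $k=\lfloor g-10g/\log g\rfloor$. By a theorem of Odlyzko \cite{Odl88}, with probability $1-o(1)$ the span of $k$ random vectors $v_i\in\{\pm1\}^g$ contains no vector of $\{\pm1\}^g$ other than the $\pm v_i$. Each such span arises from at most $(2k)^k$ tuples. We obtain at least
\[
(1-o(1))\frac{2^{gk}}{(2k)^k\,2^gg!}=2^{g^2-o(g^2)}
\]
conjugacy classes of tori satisfying the axioms.

\end{document}
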